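\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The most general collisionless gas generating a flat or closed Friedmann-Robertson-Walker universe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all distribution functions of a collisionless, simple, massive gas which generate, through Einstein's equations, a non-static Friedmann-Robertson-Walker spacetime with toroidal or spherical sections. No symmetry is imposed on the gas. We assume either that the cosmological constant is positive, or that it vanishes and the comoving momenta are bounded above and away from zero. We find that the distribution function is the sum of three terms: a homogeneous and isotropic one which is uniquely determined by the metric, a system of stationary streams with zero total momentum density, and a free term built from modes which never develop a monopole, a dipole or a quadrupole. In particular, the particle density and the energy spectrum of the gas are necessarily homogeneous, although the gas itself need not be. This conclusion is false for massless particles. The proof is based on the periods which the comoving distance travelled by a particle acquires when it is continued to complex values of the scale factor.
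\end{abstract}

\section{Introduction}

A kinetic gas acts on the gravitational field only through the second moments of its distribution function. For this reason, the relation between the symmetries of the gas and those of the spacetime is less direct than for a perfect fluid. In one direction there is the theorem by Ehlers, Geren and Sachs~\cite{EGS}: a self-gravitating, collisionless, massive gas which is isotropic at each event generates a stationary or a Friedmann-Robertson-Walker (FRW) spacetime. This article is concerned with the opposite direction. Given that the metric is exactly FRW, what can be said about the gas?

Astorga, Sarbach and Zannias~\cite{ASZ} answered this question under the hypothesis that the distribution function is invariant under the six-dimensional isometry group. They showed that it is then a function $F(C)$ of the magnitude $C$ of the comoving momentum, and they reduced the Einstein-Liouville system to a one-dimensional mechanical problem. This model has recently been applied to dark matter~\cite{LNS}. However, the hypothesis does not follow from the field equations. Ellis, Matravers and Treciokas~\cite{EMT} found anisotropic gases which generate a flat FRW universe, and inhomogeneous examples were given by Maartens and Maharaj~\cite{MM}, see also~\cite{ME,EM}. For a spatially homogeneous gas in a flat universe, the conditions for compatibility with a FRW metric are discussed in~\cite{WM,HU}. In particular, Wolvaardt and Maartens~\cite{WM} observe that for massive particles the quadrupole must then vanish on each momentum shell $C=\mathrm{const}$. To our knowledge, no classification has been obtained for an inhomogeneous massive gas.

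In this work we remove the symmetry hypothesis altogether. We consider non-static FRW spacetimes whose sections are flat tori or three-spheres, and we obtain a necessary and sufficient condition for a distribution function to generate such a spacetime (Theorem~\ref{Thm:Main}). For a positive cosmological constant $\Lambda$ we only require continuity and enough decay for the energy density to be finite. For $\Lambda=0$ we also require $C$ to be confined to a compact subinterval of $(0,\infty)$. It turns out that the distribution function differs from a function $F(C)$ only by stationary streams which carry no net momentum, and by modes of helicity at least three (or, in the homogeneous sector of the flat case, multipoles of order at least three).

That these terms are allowed is elementary, since only the helicities $0,\pm1,\pm2$ couple to the metric~\cite{HW,HSWZ}. The difficulty is to show that nothing else is allowed. For each spatial mode, Einstein's equations give a few conditions on functions of time, whereas the unknown may depend on both the magnitude and the direction of the momentum. Hence one has to exclude cancellations between different momentum shells, which do occur for massless particles. We exclude them by continuing the field equations to complex values of the scale factor. The comoving distance travelled by a particle is then multivalued, with branch points at the zeros of the Hubble rate, and the number of turns around these points provides the missing variable.

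We first solve the Liouville equation and decompose its solutions into helicities. Next, we compute the periods of the comoving distance and use them to separate the momentum shells. In the last part we derive the classification and some of its consequences. The cases which remain open are listed in the conclusions.

\section{Collisionless distribution functions without symmetries}

In this section we reduce Einstein's equations to a linear problem for the deviation from homogeneity and isotropy, and we solve the corresponding problem for a single momentum shell.

\subsection{Liouville equation and observables}

The spacetime is $M=I\times\Sigma$, with $I$ an open interval and
\begin{equation}
g=-d\tau^2+a(\tau)^2\gamma,
\label{Eq:Metric}
\end{equation}
where $(\Sigma,\gamma)$ is a flat three-torus ($k=0$) or the unit three-sphere ($k=1$). We denote by $U\Sigma$ the bundle of unit tangent vectors $(x,\omega)$ of $\Sigma$ and by $\varphi_s$ its geodesic flow, which preserves the natural volume element. The four-momentum of a particle of rest mass $m>0$ is written as
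$$
p=\frac{m}{a}\left(E\frac{\partial}{\partial\tau}+\frac{C}{a}\,\omega\right),\qquad
E=E(a,C):=\sqrt{a^2+C^2}.
$$
Here $C$ is the conserved quantity of Ref.~\cite{ASZ} divided by $m$. The pair $(x,\omega)$ follows the geodesic flow with speed $C/(aE)$. Regarding the distribution function as a family of functions $f(\tau,C)$ on $U\Sigma$, the general solution of the Liouville equation is therefore
\begin{equation}
f(\tau,C)=f_0(C)\circ\varphi_{-s(\tau,C)},\qquad
s(\tau,C):=\int_{\tau_0}^{\tau}\frac{C\,d\tau'}{aE}.
\label{Eq:Solution}
\end{equation}
We call such an $f$ \emph{admissible} if $f_0$ is continuous on $(0,\infty)\times U\Sigma$, nonnegative, not identically zero, and
\begin{equation}
\int_0^\infty \max_{U\Sigma}f_0(C)\,(1+C)\,C^2dC<\infty.
\label{Eq:Decay}
\end{equation}
In an orthonormal frame of the comoving observers, the current density and the stress-energy tensor $T[f]$ have the components
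\begin{equation}
\left(J^0,J^i\right)=\frac{m^3}{a^3}\iint f\left(1,\frac{C\omega^i}{E}\right)C^2dC\,d\omega,
\label{Eq:J}
\end{equation}
\begin{equation}
\left(T^{00},T^{0i},T^{ij}\right)=\frac{m^4}{a^4}\iint f\left(E,\,C\omega^i,\,\frac{C^2\omega^i\omega^j}{E}\right)C^2dC\,d\omega.
\label{Eq:T}
\end{equation}
Let $F(C)$ be the mean value of $f(\tau,C)$ over $U\Sigma$. By Eq.~(\ref{Eq:Solution}) it does not depend on $\tau$. We set $h:=f-F$ and $h_0:=f_0-F$.

\begin{lemma}
\label{Lem:Average}
Let $f$ be admissible. The pair $(g,f)$ solves Einstein's equations with cosmological constant $\Lambda$ if and only if $(g,F)$ solves them and $T[h]=0$.
\end{lemma}

\begin{proof}
If $(g,f)$ is a solution, then $T[f]$ has the form of a comoving perfect fluid whose energy density $T^{00}$ and pressure $\frac13\sum_iT^{ii}$ depend only on $\tau$. These quantities are thus equal to their mean values over $\Sigma$, which by Eq.~(\ref{Eq:T}) are the energy density and pressure of $F$. Hence $T[f]=T[F]$. The converse follows by linearity.
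\end{proof}

\subsection{Decomposition into helicities}

For $u\in L^2(U\Sigma)$, let $u^{(\ell)}$ be the part of $u$ which is a spherical harmonic of degree $\ell$ in $\omega$. The integrals in Eq.~(\ref{Eq:T}) involve only the monopole, the dipole and the quadrupole, $\ell=0,1,2$. We now introduce two mutually orthogonal closed subspaces of $L^2(U\Sigma)$, the \emph{streams} $\mathcal S$ and the \emph{hidden modes} $\mathcal N$. The underlying decomposition is the one familiar from the total angular momentum method~\cite{HW,HSWZ}.

For $k=0$ we expand $u=\sum_\xi\hat u_\xi(\omega)e^{i\xi\cdot x}$, where $\xi$ runs over the dual lattice. For $\xi\neq0$ we use polar angles $(\vartheta,\phi)$ with axis $\xi$ and write $\hat u_\xi=\sum_{\mu\in\mathbb Z}\hat u_{\xi\mu}(\cos\vartheta)e^{i\mu\phi}$. The integer $\mu$ is the helicity. We define
$$
\mathcal S:=\operatorname{span}\{\omega^1,\omega^2,\omega^3\},\qquad
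\mathcal N:=\left\{u:\ \hat u_0^{(\ell)}=0\ \text{for }\ell\le2,\quad \hat u_{\xi\mu}=0\ \text{for }\xi\neq0,\ |\mu|\le2\right\}.
$$

For $k=1$ we have $U\Sigma=SO(4)/SO(2)$, and the Peter-Weyl theorem gives
\begin{equation}
L^2(U\Sigma)=\bigoplus_{n\ge|\mu|}V_{n\mu}\otimes V_{n\mu}^{SO(2)}.
\label{Eq:PeterWeyl}
\end{equation}
Here $V_{n\mu}$ is the (self-dual) irreducible representation of $SO(4)$ with integer highest weight $(n,\mu)$, and the second factor consists of its $SO(2)$-invariant vectors. Isometries act on the first factor, and the geodesic flow acts on the second. Again, we call $\mu$ the helicity. Under the isotropy group $SO(3)$ of a point, $V_{n\mu}$ contains each of the spins $\ell=|\mu|,\ldots,n$ exactly once. Hence the second factor has an orthonormal basis $e_{|\mu|},\ldots,e_n$, where $e_\ell$ corresponds to the multipole of order $\ell$. We define $\mathcal N$ as the sum of the terms with $|\mu|\ge3$, and $\mathcal S$ as the space of flow-invariant functions in the sum of the terms with $|\mu|=1$.

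\begin{lemma}
\label{Lem:Shell}
The monopole and the quadrupole of $u\circ\varphi_s$ vanish for all $s\in\Real$ if and only if $u\in\mathcal S\oplus\mathcal N$. The space $\mathcal N$ is preserved by the flow, and its elements have no dipole. The elements of $\mathcal S$ are flow-invariant and are determined by their dipole.
\end{lemma}

\begin{proof}
Let $k=0$. The flow multiplies $\hat u_{\xi}$ by $e^{is|\xi|\cos\vartheta}$. For $\xi=0$ the assertions are immediate. For $\xi\ne0$ the flow preserves the helicity, and a mode of helicity $\mu$ has no multipoles of order $\ell<|\mu|$. Conversely, if the quadrupole vanishes for all $s$, then
$$
\int_{-1}^1\hat u_{\xi\mu}(c)P_2^{|\mu|}(c)e^{is|\xi|c}dc=0,\qquad s\in\Real,\quad|\mu|\le2,
$$
with $P_2^{|\mu|}$ the associated Legendre functions, and thus $\hat u_{\xi\mu}=0$.

Let $k=1$. The generator $X$ of the flow is the third component of a vector operator for $SO(3)$. By the Wigner-Eckart theorem, $\langle e_{\ell'},Xe_\ell\rangle$ is a reduced matrix element times the Clebsch-Gordan coefficient $\langle\ell\,0;1\,0|\ell'\,0\rangle$, which is nonzero precisely for $\ell'=\ell\pm1$. The reduced matrix element between $\ell$ and $\ell+1$ cannot vanish for $|\mu|\le\ell<n$, since otherwise the spins up to $\ell$ would span a proper invariant subspace of $V_{n\mu}$. As $X$ is skew-adjoint, the phases of the $e_\ell$ can be chosen such that, in each term of Eq.~(\ref{Eq:PeterWeyl}), the coefficients of $u\circ\varphi_s=\sum_\ell c_\ell(s)\otimes e_\ell$ obey
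$$
\frac{dc_\ell}{ds}=\kappa_\ell c_{\ell-1}-\kappa_{\ell+1}c_{\ell+1},
$$
where $\kappa_\ell>0$ for $|\mu|<\ell\le n$ and $c_\ell:=0$ outside the range $|\mu|\le\ell\le n$. If the lowest coefficient $c_{|\mu|}$ vanishes identically, it follows by induction that all of them do. Therefore, the conditions $c_0\equiv c_2\equiv0$ eliminate the terms with $\mu=0,\pm2$, and they are void for $|\mu|\ge3$. For $|\mu|=1$ they are equivalent to $dc_1/ds\equiv0$. Since the derivatives $dc_\ell/ds$ solve the same system, this means that all the $c_\ell$ are constant. The same induction shows that such a solution is determined by $c_1$.
\end{proof}

\section{Analytic continuation in the scale factor}

From now on we suppose that $f$ is admissible, that $(g,F)$ solves Einstein's equations, that $a$ is not constant, and that one of the following conditions holds:
\begin{itemize}
\item[(A)] $\Lambda>0$.
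\item[(B)] $\Lambda=0$, and $f_0(C)=0$ for $C\notin[C_-,C_+]$, where $0<C_-<C_+<\infty$.
\end{itemize}
The variable $C$ is understood to range over $(0,\infty)$ in case (A) and over $[C_-,C_+]$ in case (B). The Friedmann equation reads $(a\,da/d\tau)^2=Q(a)$, with
\begin{equation}
Q(a):=R(a)-ka^2+\frac{\Lambda}{3}a^4,\qquad
R(a):=\frac{32\pi^2Gm^4}{3}\int F(C)E(a,C)\,C^2dC,
\label{Eq:Q}
\end{equation}
where $G$ is Newton's constant. We fix an open time interval on which $da/d\tau\neq0$ and use $a$ as the time coordinate there. We refer to its range as the \emph{physical interval}. On it,
\begin{equation}
ds=\frac{C\,da}{E\sqrt Q},\qquad \sqrt{Q}:=a\frac{da}{d\tau}.
\label{Eq:ds}
\end{equation}

Using the principal square root, $E$, $R$ and $Q$ extend holomorphically to the half-plane $\re a>0$ and continuously to its closure. On compact subsets of the open half-plane, $|E|\ge\mathrm{const}\cdot\sqrt{1+C^2}$. Consequently, $s(a,C)$ can be continued along any path in the half-plane which avoids the zeros of $Q$, and on such a path it is bounded uniformly in $C$. Furthermore, $\re R\ge0$, $R(0)>0$ and $R=O(1+|a|)$. It follows that
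\begin{equation}
\re Q>0\ \text{on the imaginary axis, if }\Lambda>0\text{ or }k=1.
\label{Eq:Axis}
\end{equation}
In case (A), $Q=\frac{\Lambda}{3}a^4(1+o(1))$ on large semicircles. Together with Eq.~(\ref{Eq:Axis}), the argument principle shows that in this case \emph{$Q$ has exactly two zeros in the half-plane}, counted with multiplicity.

\subsection{Formulation on the unit disk}

It is convenient to replace $(a,C)$ with variables $(t,y)$, $|t|<1$, $-1\le y\le1$, in which $1/E$ becomes the generating function of the Legendre polynomials,
$$
D^{-1/2}=\sum_{n=0}^\infty P_n(y)t^n,\qquad D=D(t,y):=1-2yt+t^2.
$$
Let $\hat y(t):=(t+1/t)/2$, and in case (B) let $c_\pm:=(C_+^2\pm C_-^2)/2$. We define
\begin{align}
\text{(A)}\qquad &a=\frac{1+t}{1-t}, & &C^2=\frac{1+y}{1-y}, & &q:=\sqrt{1+C^2}, & &v:=\frac{1}{1-t},
\label{Eq:VarA}\\
\text{(B)}\qquad &a^2=c_-\hat y(t)-c_+, & &C^2=c_+-c_-y, & &q:=1, & &v:=\sqrt{\frac{c_-}{2t}}.
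\label{Eq:VarB}
\end{align}
In both cases a short calculation gives
\begin{equation}
E=q\,v\,D^{1/2},\qquad ds=\frac Cq\,\varpi(t)D^{-1/2}dt,\qquad
\varpi(t):=\frac{1}{v\sqrt Q}\frac{da}{dt}.
\label{Eq:Disk}
\end{equation}
A first consequence is the following fact, which is all that is needed for a homogeneous gas in a flat universe (cf.~\cite{WM}).

\begin{lemma}
\label{Lem:Static}
If $w(C)/\sqrt{1+C^2}$ is integrable and $\int w(C)\,dC/E(a,C)=0$ for all $a$ in an open subinterval of $(0,\infty)$, then $w=0$ almost everywhere.
\end{lemma}

\begin{proof}
We use the variables~(\ref{Eq:VarA}), which can be done for any $\Lambda$. The function $\int wD^{-1/2}dC/q$ is holomorphic in the disk and vanishes on an interval. Hence the finite measure $w\,dC/q$ annihilates all polynomials in $y$, and it is zero by Weierstrass' theorem.
\end{proof}

\subsection{The periods for $k=1$}

\begin{lemma}
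\label{Lem:PeriodSphere}
Let $k=1$. There is a closed path based in the physical interval along which $\sqrt Q$ and all the functions $E(\cdot,C)$ return to their initial branch, while $s(\cdot,C)$ changes by a constant $\Pi(C)$. The function $\Pi$ is bounded, real analytic and has finitely many critical points. It is imaginary in case (A) and real in case (B).
\end{lemma}

\begin{proof}
In case (A), take a circle $|t|=r$ enclosing both zeros of $Q$, and connect it to the physical interval. Then $\varpi=2/[(1-t)\sqrt Q]$ is single-valued on an annulus containing $r\le|t|<1$. It is real for $t\in[r,1)$, where $Q>0$, so its Laurent coefficients $\varpi_j$ are real. By Eq.~(\ref{Eq:Disk}),
$$
\Pi=\frac Cq\oint_{|t|=r}\varpi D^{-1/2}dt=2\pi i\,\frac Cq\sum_{n=0}^\infty\varpi_{-n-1}P_n(y).
$$
The contour integral is holomorphic in $y$ in a neighborhood of $[-1,1]$. It is not identically zero, for otherwise $\varpi$ would extend holomorphically to the disk, whereas $\varpi^2$ has a pole. In terms of $\psi:=\arctan C$ we have $C/q=\sin\psi$ and $y=-\cos2\psi$. Thus $\Pi$ is an analytic function of $\psi$ on the closed interval $[0,\pi/2]$ which vanishes at $\psi=0$ but not identically. The assertions follow.

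In case (B), $E(\cdot,C)$ and $Q$ are even and holomorphic in the strip $|\im a|<C_-$. For $a>0$, the function $Q/a^2=R/a^2-1$ has negative derivative and decreases from $+\infty$ to $-1$. Hence $Q$ has exactly two real zeros $\pm a_+$, and they are simple. A path which closely encircles $[-a_+,a_+]$ gives
$$
\Pi(C)=\pm2\int_{-a_+}^{a_+}\frac{C\,da}{E\sqrt Q},
$$
and $d\Pi/dC\neq0$ because $\partial(C/E)/\partial C=a^2/E^3$.
\end{proof}

\subsection{The periods for $k=0$}

In the flat case we need to know that the period has no zeros. Set $N:=2$ in case (A) and $N:=4$ in case (B).

\begin{lemma}
\label{Lem:PeriodFlat}
Let $k=0$. There are distinct points $t_1,t_2$ in the unit disk such that
\begin{equation}
\varpi(t)=(t-t_1)^{-1/2}(t-t_2)^{-1+1/N}\,\tilde\varpi(t),
\label{Eq:Branch}
\end{equation}
with $\tilde\varpi$ holomorphic in the disk. For a suitable simple arc from $t_1$ to $t_2$ and a suitable branch of $\varpi$ on it, the integral
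$$
b(y):=\int_{t_1}^{t_2}\varpi(t)D(t,y)^{-1/2}dt
$$
is imaginary and nonzero for every $y\in[-1,1]$.
\end{lemma}

\begin{proof}
We begin with case (B). Let $t_1\in(0,1)$ solve $\hat y(t_1)=c_+/c_-$, and let $t_2:=0$. The half-line $a>0$ corresponds to $0<t<t_1$, and
$$
a^2=\frac{c_-}{2t}(1-tt_1)\left(1-\frac{t}{t_1}\right),\qquad
\frac{da}{dt}=\frac{c_-(t^2-1)}{4at^2},\qquad
Q=\mathrm{const}\cdot t^{-1/2}\int FD^{1/2}C^2dC.
$$
For $y=\cos\theta$ we have $D^{1/2}=(1-te^{i\theta})^{1/2}(1-te^{-i\theta})^{1/2}$, which has positive real part in the disk. So the last integral has no zeros, and Eq.~(\ref{Eq:Branch}) follows by collecting the powers of $t$. On $(0,t_1)$ one branch of $\varpi$ is real and nowhere zero, and another branch is $i$ times this one. The latter has the required property, since $D>0$ there.

In case (A), $Q>0$ on the positive real axis. Therefore, its two zeros are simple and form a conjugate pair $\bar a_*,a_*$, with $\delta:=\arg a_*\in(0,\pi/2)$. Their images $t_1,t_2$ in the disk satisfy Eq.~(\ref{Eq:Branch}). On the ray $\arg a=\delta$ we have $0\le\arg E\le\delta$, and hence $0\le\arg R\le\delta$. The equation $R(a_*)=-\Lambda a_*^4/3$ then gives $0\le4\delta-\pi\le\delta$, that is,
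\begin{equation}
\frac\pi4\le\delta\le\frac\pi3.
\label{Eq:Angle}
\end{equation}
On the same ray, $|E|^2\ge\im a^2\ge\frac{\sqrt3}{2}|a|^2$ and $\re(e^{-i\delta/2}E)\ge\frac{\sqrt3}{2}|E|$. Since $a\,\partial E/\partial a=a^2/E$, we obtain
$$
\left|\frac{a}{R}\frac{dR}{da}\right|\le
\frac{\frac{2}{\sqrt3}\int F|E|C^2dC}{\frac{\sqrt3}{2}\int F|E|C^2dC}=\frac43<4.
$$
Thus the modulus of $\Xi:=3R/(\Lambda a^4)$ decreases strictly along the ray. As $\Xi(a_*)=-1$, we conclude that $|\Xi(ua_*)|<1$ for $u>1$.

Now take the circular arc $|a|=|a_*|$ from $\bar a_*$ to $a_*$. In the region $|a|\ge|a_*|$, $|\arg a|\le\delta$, choose the branch $\sqrt Q=\sqrt{\Lambda/3}\,a^2(1+\Xi)^{1/2}$ which is positive on the real axis. We have $\varpi D^{-1/2}dt=da/(\hat E\sqrt Q)$, with
$$
\hat E:=vD^{1/2}=\sqrt{\tfrac12(1-y)a^2+\tfrac12(1+y)}.
$$
By Eq.~(\ref{Eq:Angle}), $|\hat E|^2\ge1/2$ in this region when $|a|\ge1$, so the integrand is $O(|a|^{-2})$. Pushing the arc to infinity and using the symmetry under complex conjugation, we find
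$$
b(y)=-2i\sqrt{\frac3\Lambda}\;\im\int_1^\infty
\left.\frac{a_*\,du}{a^2\hat E\,(1+\Xi)^{1/2}}\right|_{a=ua_*}.
$$
Here $0\le\arg\hat E\le\delta$ and $|\arg(1+\Xi)^{1/2}|<\pi/4$. The argument of the integrand therefore lies in $(-2\delta-\pi/4,-\delta+\pi/4)$, which by Eq.~(\ref{Eq:Angle}) is contained in $(-11\pi/12,0)$. Hence its imaginary part is strictly negative, and the lemma follows.
\end{proof}

Near an interior point of the arc we define the normalized distance
\begin{equation}
\sigma(t,y):=\frac{1}{b(y)}\int_{t_1}^t\varpi(t')D(t',y)^{-1/2}dt'.
\label{Eq:sigma}
\end{equation}
According to Eq.~(\ref{Eq:Branch}), a turn around $t_1$ changes $\sigma$ into $-\sigma$, and a turn around $t_2$ changes it into $1+e^{2\pi i/N}(\sigma-1)$. In particular, $N/2$ turns around $t_2$ give $2-\sigma$. This has the following consequences:
\begin{itemize}
\item[(M1)] Every branch of $\sigma$ has the form $\varepsilon\sigma+\mathrm{const}$, where $\varepsilon^N=1$ and the constant does not depend on $y$. Every $N$-th root of unity $\varepsilon$ occurs.
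\item[(M2)] The function $\sigma+2j$ is a branch of $\sigma$ for every $j\in\mathbb Z$.
\end{itemize}

\section{Separation of the momentum shells}

In this section we prove that different shells cannot cancel each other. The precise statement is the following.

\begin{proposition}
\label{Prop:Separation}
Under the assumptions of the previous section, let
$$
A(C,s)=\sum_{\nu=-L}^{L}w_\nu(C)e^{i\nu s}\quad(k=1),\qquad
A(C,s)=\int_{-L}^{L}w(C,\nu)e^{i\nu s}d\nu\quad(k=0),
$$
where $L$ is finite and $w_\nu/\sqrt{1+C^2}$, respectively $w/\sqrt{1+C^2}$, is integrable. If
\begin{equation}
\int A\big(C,s(a,C)\big)\frac{dC}{E(a,C)}=0
\label{Eq:Vanishing}
\end{equation}
on the physical interval, then $A(C,\cdot)=0$ for almost all $C$.
\end{proposition}

Along the paths considered above, $s$ and $\sqrt{1+C^2}/E$ are bounded uniformly in $C$. Since $\nu$ is bounded as well, the analytic continuation can be performed under the integral sign, and Eq.~(\ref{Eq:Vanishing}) remains valid along these paths.

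\subsection{The proof for $k=1$}

Let $\zeta_\nu(C):=e^{i\nu\Pi(C)}$. Going $j$ times around the path of Lemma~\ref{Lem:PeriodSphere} we obtain, for $a$ in the physical interval,
\begin{equation}
\sum_\nu\int\zeta_\nu(C)^j\,w_\nu(C)\frac{e^{i\nu s(a,C)}}{E(a,C)}\,dC=0,\qquad j\in\mathbb Z.
\label{Eq:Moments}
\end{equation}
The functions $\zeta_\nu$ take values in a compact subinterval of $(0,\infty)$ in case (A), and in the unit circle in case (B). On both sets the Laurent polynomials are uniformly dense in the continuous functions. Hence Eq.~(\ref{Eq:Moments}) says that the images of the measures $w_\nu e^{i\nu s}E^{-1}dC$ under the maps $\zeta_\nu$ add up to zero.

For $\nu\neq0$ the map $\zeta_\nu$ is finite-to-one and has finitely many critical points. So the preimages of null sets are null sets, and the image measure is absolutely continuous with respect to arc length. For $\nu=0$ the image is a point mass, which must vanish on its own. Lemma~\ref{Lem:Static} then gives $w_0=0$. The vanishing of the density of the remaining measure means that, for almost all $\zeta$,
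\begin{equation}
\sum_{\nu\neq0}\ \sum_{C:\,\zeta_\nu(C)=\zeta}\frac{w_\nu(C)}{|\zeta_\nu'(C)|}\,\frac{e^{i\nu s(a,C)}}{E(a,C)}=0.
\label{Eq:FiniteSum}
\end{equation}
By using a countable dense set of values of $a$ and continuity, we can take the exceptional null set to be independent of $a$. The same $C$ can occur in the sum with two different indices $\nu,\nu'$ only if $\zeta_{\nu-\nu'}(C)=1$. This concerns finitely many $\zeta$, which we discard. Then Eq.~(\ref{Eq:FiniteSum}) is a finite sum in which the values of $C$ are distinct.

Let $C_*$ be one of these values. We continue the sum through the half-plane to $a=iC_*+\epsilon$ and let $\epsilon\downarrow0$. By Eq.~(\ref{Eq:Axis}), $Q$ has a nonzero limit. So has $E(a,C)$ for $C\neq C_*$, while $|E(a,C_*)|$ is comparable to $\epsilon^{1/2}$. By Eq.~(\ref{Eq:ds}), all the functions $s(a,C)$ in the sum have finite limits. Thus the term belonging to $C_*$ is the only one which can diverge, and its coefficient must be zero. We conclude that $w_\nu=0$ almost everywhere, which proves Proposition~\ref{Prop:Separation} for $k=1$.

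\subsection{The proof for $k=0$}

Let $\beta(y):=-i(C/q)\,b(y)$. By Lemma~\ref{Lem:PeriodFlat}, this function is real, bounded and nonzero on $(-1,1)$. On the physical interval, Eqs.~(\ref{Eq:Disk},\ref{Eq:sigma}) give $s=s_0(C)+i\beta\sigma$ for some branch of $\sigma$ and some bounded, complex-valued function $s_0$. Absorbing $e^{i\nu s_0}q^{-1}|dC/dy|$ into $w$, we obtain an integrable function $\tilde w(y,\nu)$ such that
$$
\iint\tilde w(y,\nu)\,e^{-\nu\beta(y)\sigma(t,y)}D(t,y)^{-1/2}d\nu\,dy=0.
$$
By continuation this holds for every branch of $\sigma$. We substitute $\lambda=\nu\beta(y)$ and set $w_\lambda(y):=\tilde w(y,\lambda/\beta(y))/|\beta(y)|$, with $\tilde w:=0$ for $|\nu|>L$. This function is integrable in $(\lambda,y)$ and vanishes for large $|\lambda|$. Property (M2) yields
$$
\int e^{-2j\lambda}\,\Psi(t,\lambda)\,d\lambda=0\quad(j\in\mathbb Z),\qquad
\Psi(t,\lambda):=\int_{-1}^1w_\lambda(y)\,e^{-\lambda\sigma(t,y)}D(t,y)^{-1/2}dy.
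$$
By Weierstrass' theorem in the variable $e^{-2\lambda}$, for each $t$ we have $\Psi(t,\lambda)=0$ for almost all $\lambda$. Applying this to a sequence of values of $t$ which accumulates at an interior point of the arc, we find that $\Psi(\cdot,\lambda)$ vanishes identically for almost all $\lambda$. The next lemma then implies $w_\lambda=0$ for almost all $\lambda$, which completes the proof of Proposition~\ref{Prop:Separation}.

\begin{lemma}
\label{Lem:Complete}
For all $\lambda$ outside a discrete subset of $\mathbb C$, the only $w\in L^1(-1,1)$ for which
\begin{equation}
\int_{-1}^1w(y)\,e^{-\lambda\sigma(t,y)}D(t,y)^{-1/2}dy
\label{Eq:Transform}
\end{equation}
vanishes identically in $t$ is $w=0$.
\end{lemma}

The idea is to extract from Eq.~(\ref{Eq:Transform}) a sequence of functions which is annihilated by $w$ and is quadratically close to the Legendre polynomials. Comparisons of this type go back to Paley, Wiener and Bari, see~\cite{Young}. We also use the analytic Fredholm theorem (Theorem VI.14 in~\cite{RS}): if $K(\lambda)$ is an entire family of compact operators on a Hilbert space and $1+K(\lambda)$ is invertible for one value of $\lambda$, then it is invertible outside a discrete set.

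\begin{proof}
\emph{Step 1: Construction of the sequence.} For $0<r<1$ let $\mathcal E_r:=\{\hat y(z):r\le|z|\le1\}$. This is a filled ellipse which shrinks to $[-1,1]$ as $r\to1$. Since
$$
D(t,\hat y(z))=(1-tz)(1-t/z),
$$
the function $D^{-1/2}$ is holomorphic in a neighborhood of $\{|t|<r\}\times\mathcal E_r$. Choose $r_0<1$ such that the arc of Lemma~\ref{Lem:PeriodFlat} lies in $|t|<r_0$. Then $b$ is holomorphic on $\mathcal E_{r_0}$, and we can fix $r\in(r_0,1)$ such that $b$ has no zeros on $\mathcal E_r$. The branches of $\sigma$ extend holomorphically to $|t|<r$, $t\ne t_1,t_2$, $y\in\mathcal E_r$, and (M1) remains valid. For $|t|=r$, $y=\hat y(z)\in\mathcal E_r$ and $\varrho:=r_0/r$, they are given by
$$
\sigma(t,y)=\sigma(\varrho t,y)+\frac{t}{b(y)}\int_\varrho^1
\frac{\varpi(ut)\,du}{(1-utz)^{1/2}(1-ut/z)^{1/2}}.
$$
This expression is continuous in $(t,y)$ because $|1-ut/z|\ge1-u$. For $z=t$ the singular factor is $(1-u)^{-1/2}$, which does not depend on $t$. Hence $\sigma_0(t):=\sigma(t,\hat y(t))$ is smooth along the circle $|t|=r$. By (M1), the difference
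$$
\Delta(t,y):=\sigma(t,y)-\sigma_0(t)
$$
is well defined up to multiplication by an $N$-th root of unity, and it is bounded. Let $\Theta(\zeta):=N^{-1}\sum_{\varepsilon^N=1}e^{-\varepsilon\zeta}$. This is an entire function with $\Theta(\zeta)=1+O(\zeta^2)$, and
$$
W(t,y):=\big[\Theta(\lambda\Delta(t,y))-1\big]D(t,y)^{-1/2}
$$
is single-valued on the circle $t=re^{i\theta}$. Let $W_n(y)$, $n\ge0$, be its Fourier coefficients with respect to $\theta$. They are entire in $\lambda$ and holomorphic in the interior of $\mathcal E_r$. They are also continuous on $\mathcal E_r$, since the bound $|W|\le\mathrm{const}\cdot|t-z|^{-1/2}$ gives uniform integrability.

Suppose that~(\ref{Eq:Transform}) vanishes identically. By (M1) the same is true with $\sigma$ replaced by $\varepsilon\sigma$. Multiplying by $e^{\lambda\varepsilon\sigma_0(t)}$, averaging over $\varepsilon$ and taking Fourier coefficients, we get
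\begin{equation}
\int_{-1}^1w(y)\big[r^nP_n(y)+W_n(y)\big]dy=0,\qquad n=0,1,2,\ldots
\label{Eq:Annihilate}
\end{equation}

\emph{Step 2: Estimate of $W_n$.} Let $|t|=|z|=r$ and $y=\hat y(z)$. We write $\lesssim$ for inequalities up to constants which are independent of $t$ and $z$ and locally uniform in $\lambda$. From $\partial\sigma/\partial t=\varpi D^{-1/2}/b$ and the smoothness of $\sigma_0$ we have $|\partial_\theta\Delta|\lesssim|t-z|^{-1/2}$. Since $\Delta=0$ at $t=z$, integration along the circle gives $|\Delta|\lesssim|t-z|^{1/2}$. Therefore,
$$
|W|\lesssim|t-z|^{1/2},\qquad
|\partial_\theta W|\lesssim\frac{|\Delta|\,|\partial_\theta\Delta|}{|t-z|^{1/2}}+\frac{|\Delta|^2}{|t-z|^{3/2}}\lesssim|t-z|^{-1/2}.
$$
Thus $W$ is absolutely continuous in $\theta$, with a derivative which is bounded in $L^{3/2}$. The Hausdorff-Young inequality gives $\sum_n|nW_n(y)|^3\lesssim1$, and H\"older's inequality then yields
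\begin{equation}
\sum_{n=0}^\infty(n+1)|W_n(y)|^2\le|W_0(y)|^2+
2\left(\sum_{n=1}^\infty|nW_n(y)|^3\right)^{2/3}\left(\sum_{n=1}^\infty\frac1{n^3}\right)^{1/3}\lesssim1
\label{Eq:HS}
\end{equation}
for all $y\in\partial\mathcal E_r$.

\emph{Step 3: Comparison with the Legendre polynomials.} Consider the rescaled Chebyshev polynomials $\chi_0:=1$ and $\chi_n(y):=r^n(z^n+z^{-n})$, $n\ge1$. Let $\mathcal H$ be the Hilbert space of series $\sum_nc_n\chi_n$ for which the $\chi_n$ form an orthonormal basis. As $|\chi_n|\le2r^n$ on $[-1,1]$, integration against $w$ is a continuous functional on $\mathcal H$. A function which is continuous on $\mathcal E_r$ and holomorphic in its interior has such an expansion, in which $c_n$ is the Fourier coefficient of index $-n$ on the circle $|z|=r$. By Bessel's inequality it belongs to $\mathcal H$, and its squared norm is at most its mean square on that circle.

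Let $\alpha_n:=4^{-n}\binom{2n}{n}$. These are the Taylor coefficients of $(1-\zeta)^{-1/2}$, and $\sqrt{\pi n}\,\alpha_n\to1$. We define operators on $\mathcal H$ by
$$
B\chi_n:=\frac{r^nP_n}{\alpha_n},\qquad K(\lambda)\chi_n:=\frac{W_n}{\alpha_n}.
$$
Averaging Eq.~(\ref{Eq:HS}) over $|z|=r$ shows that $K(\lambda)$ is a Hilbert-Schmidt operator whose norm is locally bounded in $\lambda$. Its matrix elements are entire, so $K(\lambda)$ is an entire family, and $K(0)=0$. Next, the factorization of $D$ gives $P_n=\sum_{j=0}^n\alpha_j\alpha_{n-j}z^{n-2j}$, and thus
$$
B\chi_n=\sum_{0\le j\le n/2}\alpha_jr^{2j}\,\frac{\alpha_{n-j}}{\alpha_n}\,\chi_{n-2j}.
$$
The ratios $\alpha_{n-j}/\alpha_n$ are uniformly bounded for $j\le n/2$, and they tend to $1$ as $n\to\infty$ for fixed $j$. Let $Z$ be the shift defined by $Z\chi_n=\chi_{n-1}$, $Z\chi_0=0$. It follows that $B=\sum_j\alpha_jr^{2j}Z^{2j}(1+K_j)$, with uniformly bounded, compact diagonal operators $K_j$. The series converges in norm, so $B$ differs from the invertible operator $(1-r^2Z^2)^{-1/2}$ by a compact one. Hence $B$ is a Fredholm operator of index zero. Its range is closed and contains all polynomials, and therefore $B$ is invertible.

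By the analytic Fredholm theorem applied to $B^{-1}K(\lambda)$, the operator $B+K(\lambda)$ is invertible outside a discrete set, which does not depend on $w$. According to Eq.~(\ref{Eq:Annihilate}), $w$ annihilates its range. For $\lambda$ outside the discrete set, $w$ thus annihilates all polynomials, and $w=0$.
\end{proof}

\section{Most general collisionless gas generating a FRW universe}

We are now in a position to state and prove the main result.

\begin{theorem}
\label{Thm:Main}
Let $g$ be a metric of the form~(\ref{Eq:Metric}) with nonconstant scale factor, where $\Sigma$ is a flat three-torus or the unit three-sphere. Let $f$ be an admissible distribution function for particles of mass $m>0$, with mean value $F(C)$. Suppose that $\Lambda>0$, or that $\Lambda=0$ and $f$ vanishes for $C$ outside a compact subinterval of $(0,\infty)$. Then $(g,f)$ solves the Einstein-Liouville system if and only if $(g,F)$ solves it and
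\begin{equation}
f_0(C)=F(C)+h_{\mathcal S}(C)+h_{\mathcal N}(C)\quad\text{for all }C>0,\qquad
\int_0^\infty h_{\mathcal S}(C)\,C^3dC=0,
\label{Eq:Main}
\end{equation}
where $h_{\mathcal S}(C)\in\mathcal S$ and $h_{\mathcal N}(C)\in\mathcal N$.
\end{theorem}

\begin{proof}
By Lemma~\ref{Lem:Average} we may assume that $(g,F)$ is a solution, and we have to show that $T[h]=0$ is equivalent to Eq.~(\ref{Eq:Main}).

Suppose that $T[h]=0$. By Eq.~(\ref{Eq:T}) and $E-C^2/E=a^2/E$, the spacetime trace and the trace-free spatial part of this equation read
$$
\int h^{(\ell)}(\tau,C)\,C^{2+\ell}\frac{dC}{E}=0,\qquad\ell=0,2.
$$
Let $u$ be a pure multipole of order $\ell\in\{0,2\}$ which has a single wave vector $\xi$ if $k=0$, or lies in a single term of Eq.~(\ref{Eq:PeterWeyl}) if $k=1$. Integrating against $u$, we obtain Eq.~(\ref{Eq:Vanishing}) for
$$
A(C,s):=C^{2+\ell}\int_{U\Sigma}\big(h_0(C)\circ\varphi_{-s}\big)\,u
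=C^{2+\ell}\int_{U\Sigma}h_0(C)\,(u\circ\varphi_s).
$$
For $k=1$, $u\circ\varphi_s$ is a trigonometric polynomial in $s$, because the flow is $2\pi$-periodic and $u$ lies in a finite-dimensional invariant space. For $k=0$ and $\xi\neq0$, $u\circ\varphi_s=e^{is\xi\cdot\omega}u$, and we use $\nu=\xi\cdot\omega$ as one of the integration variables. In both cases $A$ has the form required in Proposition~\ref{Prop:Separation}, and the integrability condition follows from Eq.~(\ref{Eq:Decay}). For $k=0$ and $\xi=0$, $A$ does not depend on $s$ and Lemma~\ref{Lem:Static} applies. Hence $A(C,\cdot)=0$ for almost all $C$, and by continuity for all $C$.

The functions $u$ span a dense subspace of the multipoles of order $\ell$. So the monopole and the quadrupole of $h_0(C)\circ\varphi_{-s}$ vanish for all $C$ and $s$, and Lemma~\ref{Lem:Shell} gives $h_0(C)=h_{\mathcal S}(C)+h_{\mathcal N}(C)$.

Finally, for any $h_0$ of this form, Lemma~\ref{Lem:Shell} and Eq.~(\ref{Eq:T}) show that $T^{00}[h]=T^{ij}[h]=0$, and that $T^{0i}[h]$ is proportional to the dipole of $\int h_{\mathcal S}(C)C^3dC$. This integral belongs to $\mathcal S$, so its dipole is zero if and only if the integral itself is zero. This proves both implications.
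\end{proof}

\subsection{Symmetries inherited by the gas}

Elements of $\mathcal S\oplus\mathcal N$ have no monopole. Therefore, every solution covered by Theorem~\ref{Thm:Main} satisfies, at each event,
\begin{equation}
\frac1{4\pi}\int f\,d\omega=F(C),\qquad J^0=\frac{4\pi m^3}{a^3}\int_0^\infty F(C)C^2dC.
\label{Eq:Density}
\end{equation}
All comoving observers thus measure the same energy spectrum and the same particle density at a given time, although neither quantity is a component of the stress-energy tensor. Moreover, for given $m$ and $\Lambda$ the spectrum is fixed by the metric. Indeed, the Friedmann equation determines $R(a)$ on an interval, $a^{-1}dR/da$ is proportional to $\int FC^2dC/E$, and Lemma~\ref{Lem:Static} applies. The expressions of Ref.~\cite{ASZ} for the particle density, the energy density, the pressure and the effective potential consequently hold without any symmetry assumption on the gas.

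A weak symmetry assumption is enough to recover $f=F(C)$ itself. Let $k=1$, and suppose that $f$ is spherically symmetric about the world line of a single comoving observer. The representation $V_{n\mu}$ contains an $SO(3)$-invariant vector only if $\mu=0$, so $h_{\mathcal S}=h_{\mathcal N}=0$ and $f=F(C)$. Similarly, for $k=0$ a plane symmetric gas, $f_0=f_0(C,x^3,\omega^3)$, has helicity zero for all $\xi\neq0$ and must be independent of $x^3$.

The positivity of the mass is essential for Eq.~(\ref{Eq:Density}). For massless particles with comoving momentum $C$ one has $E=C$, and $s$ is the conformal time for all shells. Take $h=H(C)\,u\circ\varphi_{-s}$, with an arbitrary continuous function $u$ on $U\Sigma$, and with $\int HC^3dC=0$ but $\int HC^2dC\neq0$. Then $T[h]=0$, while the particle density is inhomogeneous whenever the monopole of $u\circ\varphi_{-s}$ is not constant. Homogeneous versions of this cancellation appear in~\cite{ME,WM}.

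\subsection{The remaining freedom}

Apart from admissibility and the integral condition in Eq.~(\ref{Eq:Main}), the terms $h_{\mathcal S}$ and $h_{\mathcal N}$ can be chosen freely. For example, if $(0,0,\xi)$ belongs to the dual lattice of the torus and $|\epsilon|\le1$, then
$$
f=F(C)\left[1+\epsilon\cos\!\big(\xi\,[x^3-s(\tau,C)\,\omega^3]\big)\re(\omega^1+i\omega^2)^3\right]
$$
is an inhomogeneous, time-dependent gas which generates the same metric as $F$.

The streams transport particles but no energy, since the weights $C^3/E$ and $C^3$ in Eqs.~(\ref{Eq:J},\ref{Eq:T}) are different. For $k=0$ they are uniform, so the whole current density is homogeneous. For $k=1$ they form an infinite-dimensional space, which can be described by means of the conserved vectors $\underline J$ and $\underline K$ associated with the Killing fields in Ref.~\cite{ASZ}. The unit vectors $\underline n_\pm:=(\underline J\pm\underline K)/(mC)$ identify the space of oriented great circles with $S^2\times S^2$, and $SO(4)$ acts by rotating the two factors. A product of spherical harmonics $Y_{j_+}(\underline n_+)Y_{j_-}(\underline n_-)$ of degrees $j_\pm$ has $n=j_++j_-$ and $|\mu|=|j_+-j_-|$. Hence $\mathcal S$ is the closed span of the products with $|j_+-j_-|=1$. The choice $n=1$ gives particle fluxes along Killing fields, while $n=3,5,\ldots$ gives fluxes which are not Killing fields.

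\section{Conclusions}

We have classified the collisionless, simple, massive gases which generate a non-static FRW universe with toroidal or spherical sections, for $\Lambda>0$ and, under a support condition, for $\Lambda=0$. Although Einstein's equations involve only integrals over all momenta, they constrain the monopole and the quadrupole of each momentum shell separately. The only cancellation between shells which survives is that of stationary counterflows. Since the time interval $I$ may be arbitrarily short, it suffices that the metric is FRW for a short while. The result also applies to any other compact flat or spherical space form, by passing to a finite cover.

Several cases are not covered. For hyperbolic sections, a single spatial mode contains unbounded frequencies $\nu$, and the continuation of Eq.~(\ref{Eq:Vanishing}) through arbitrarily many periods is no longer justified. For $\Lambda=0$ our paths leave the half-plane $\re a>0$, and we do not know whether the support condition which permits this can be dropped. We have not considered $\Lambda<0$ or nonperiodic distribution functions on Euclidean space. Finally, the proof relies on analytic continuation and provides no stability estimate. It remains open how inhomogeneous the gas can be when the metric is only close to a FRW metric.

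\end{document}
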